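\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\phib}{\overline{\Phi}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NB}{N_{\mathrm{Bonf}}}
\newcommand{\Nr}{N_{\mathrm{rand}}}
\newcommand{\Ni}{N_{\mathrm{ind}}}
\DeclareMathOperator{\ave}{ave}

\title{Optimal Weights and the Power Envelope\\ for Familywise Error Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal $p$-value weights for normal test statistics are known within the
class of weighted Bonferroni procedures. We solve the problem, to first order,
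over all nonrandomized procedures that control familywise error under
arbitrary dependence. The answer is again a weighting scheme, but each test is
charged only an explicit fraction of its level, and the budget is checked on
the data. The result holds for arbitrary priors on the means, with an error
bound that does not depend on the number of tests or on the priors. For sparse
priors it shows that weighted Bonferroni testing cannot be improved
asymptotically. For known means it halves the sample size required by the
classical oracle. We also find the best asymptotic power when randomization is
allowed, and when error control is required only under independence. In the
last case a quarter of the sample size is enough.
\end{abstract}

\section{Introduction}\label{sec1}

A genetic association study tests a very large number of hypotheses, and the
investigator usually knows something about which of them are promising. The
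weighted Bonferroni procedure uses this knowledge by giving each test its own
level, with the levels summing to $\alpha$. It controls familywise error
however the tests are correlated. For normal statistics with known means,
Roeder and Wasserman (2009, Theorem 3.1) give the weights that maximize average
power, and they call the resulting power the oracle power. Their formula also
appears in Rubin, Dudoit and van der Laan (2006) and goes back to
Spj{\o}tvoll (1972).

Most later optimality results also fix a class of procedures in advance.
Dobriban et al.\ (2015), following Westfall, Krishen and Young (1998), optimize
Bonferroni weights under normal priors on the means. Pe\~na, Habiger and Wu
(2011) treat procedures of \v{S}id\'ak type. Lehmann, Romano and Shaffer
(2005), Gordon (2011) and Li and Guo (2026) prove optimality of stepwise
methods among monotone or step-down rules, and Dubey and Huo (2026b) optimize
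over rules that treat blocks of three tests separately. Rosset et al.\ (2022)
drop such restrictions. They express the exchangeable problem as an infinite
linear program and solve it for up to three tests. Dubey and Huo (2026a) give
an algorithm for any number of independent tests with a common alternative, and
run it for up to 21 tests. These programs impose error control under a
specified joint law, and their solutions are numerical.

This leaves a basic question open. With the same prior information and the same
error guarantee as the weighted Bonferroni procedure, how much power can any
procedure have? In Section~\ref{sec3} we show that the answer is obtained by
replacing the budget $\sum_j a_j\le\alpha$ on the levels $a_j$ with
\[
\sum_j \kappa_j a_j\le\alpha,\qquad
\kappa_j=\min_{0\le u<\alpha}\frac{\Pb(P_j>u)}{1-u/\alpha},
\]
where $P_j$ is the $j$th $p$-value. A simple rule attains this bound
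asymptotically, and no nonrandomized rule exceeds it asymptotically, whether or
not it is monotone or symmetric. Section~\ref{sec4} finds the best power for
randomized rules and for rules that need be valid only under independence.
Section~\ref{sec5} removes the need to know the prior when the tests are
exchangeable.

The size of the gain is easiest to see when there are $m_1$ alternatives with a
common mean $\xi$. Put $L=\sqrt{2\log m_1}$. The Bonferroni oracle has power
tending to one only above $\xi\approx L$. We show that the true boundary is
$L/\sqrt2$ under arbitrary dependence and $L/2$ under independence. Since $\xi$
grows as the square root of the sample size, the required sample sizes are in
the ratio $4:2:1$.

Several ingredients come from earlier work. Our rule combines a weighted form
of the test of R\"uger (1978) with the Bonferroni test. Hommel (1986) used
R\"uger's tests in closed testing, and the statistic resembles the estimator of
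Storey (2002). For identically distributed $p$-values, Goeman et al.\ (2019)
found $\kappa_j$ as the limiting fraction of hypotheses that the procedure of
Hommel (1988) corrects for. That procedure requires the Simes inequality. Vovk,
Wang and Wang (2022, Theorem 3.1) showed that the Simes function bounds all
symmetric monotone ways of merging arbitrarily dependent $p$-values, and our
least favorable distributions elaborate on theirs. These two results suggest
the answer for identical priors and symmetric monotone rules. To our knowledge,
its attainability under arbitrary dependence, the optimal weights, the bound
over all rules and the envelopes of Section~\ref{sec4} are new.

\section{Background}\label{sec2}

\subsection{Multiple Testing}

Fix $\alpha\in(0,1)$. A \emph{procedure} is a measurable map from the
$p$-values $P=(P_1,\ldots,P_m)$ to a rejection set $\R\subseteq\{1,\ldots,m\}$.
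A \emph{randomized procedure} may also use an independent random variable. Call
$P_j$ \emph{superuniform} if $\Pb(P_j\le u)\le u$ for all $u\in[0,1]$. A
procedure is \emph{valid} if
\begin{equation}\label{eq:valid}
\Pb(\R\cap\Hn\ne\emptyset)\le\alpha
\end{equation}
for every set $\Hn$ and every joint law of $P$ under which the $P_j$,
$j\in\Hn$, are superuniform. Nothing is assumed about the dependence or about
the other $p$-values. This is the guarantee that the Bonferroni and Holm
procedures provide.

Power is computed in the following model. The means $\xi_j$ are independent,
with arbitrary prior laws $Q_j$ on the real line. Given the means, the
statistics $T_j\sim N(\xi_j,1)$ are independent, and $P_j=\phib(T_j)$, where
$\phib=1-\Phi$. The $j$th hypothesis is false if $\xi_j>0$. When the $Q_j$ are
point masses at nonnegative values $\theta=(\xi_1,\ldots,\xi_m)$ we speak of
\emph{known means}. This is the setting of Roeder and Wasserman (2009). Write
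$z_u=\phib^{-1}(u)$ and
\[
\Fb_j(u)=\Pb(P_j>u),\qquad G_j(u)=\Pb(P_j\le u,\ \xi_j>0),\qquad
\pi_j=G_j(1),
\]
with $G_j(u)=\pi_j$ for $u>1$. Let $f_j$ be the density of $P_j$. The
derivative
\[
g_j(u)=G_j'(u)=\int_{\xi>0}\exp(\xi z_u-\xi^2/2)\,dQ_j(\xi)
\]
is nonincreasing, so $G_j$ is concave. Let $\pi=\max_j\pi_j$, assumed positive.
Let $m_1=\#\{j:\xi_j>0\}$ and $M=\E m_1=\sum_j\pi_j$. The expected number of
true discoveries is
\[
N(\R)=\E\,\#\{j\in\R:\xi_j>0\},
\]
and $N(\R)/M$ is the average power. Throughout, $C$ denotes a positive constant
that depends only on $\alpha$ and may change from line to line.

\subsection{Weighted Multiple Testing}

It is convenient to work with the levels $a_j=\alpha w_j/m$ in place of the
weights $w_j$. The best weighted Bonferroni procedure makes
\[
\NB=\max\Bigl\{\sum_j G_j(a_j):\ 0\le a_j\le1,\ \sum_j a_j\le\alpha\Bigr\}
\]
true discoveries on average. For known means the maximizer is
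$a_j=\phib(\xi_j/2+c/\xi_j)I(\xi_j>0)$, where $c$ exhausts the budget (Roeder
and Wasserman, 2009).

Only the levels spent on true nulls can cause errors. Their total has an upper
confidence bound that holds under any dependence.

\begin{lemma}\label{lem:conf}
Let $a_j\ge0$ and $0\le u_j<\beta\le1$ be constants. If the $P_j$, $j\in\Hn$,
are superuniform, then
\[
\Pb\biggl(\sum_{j=1}^m\frac{a_jI(P_j>u_j)}{1-u_j/\beta}
<\sum_{j\in\Hn}a_j\biggr)\le\beta .
\]
\end{lemma}

Given levels $a_j$ and cutoffs $0\le u_j<\alpha$, define the \emph{gated
procedure} by
\begin{equation}\label{eq:gate}
D=\sum_{j=1}^m\frac{a_jI(P_j>u_j)}{1-u_j/\alpha},\qquad
\R=\begin{cases}\{j:P_j\le a_j\}&\text{if }D\le\alpha,\\
\emptyset&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:gate}
The gated procedure is valid for every choice of the $a_j$ and $u_j$.
\end{lemma}

No part of $\alpha$ has to be set aside for the gate. When all $u_j=0$, the
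condition $D\le\alpha$ is the usual Bonferroni budget.

\section{Power and Optimality}\label{sec3}

The cutoff $u_j$ that makes the expected contribution of test $j$ to $D$
smallest is a minimizer in
\begin{equation}\label{eq:kappa}
\kappa_j=\min_{0\le u<\alpha}\frac{\Fb_j(u)}{1-u/\alpha}.
\end{equation}
The minimum exists because $\Fb_j$ is continuous and $\Fb_j(\alpha)>0$. Also
$\Fb_j(\alpha)\le\kappa_j\le1$. With these cutoffs $\E D=\sum_j\kappa_ja_j$,
which leads to the program
\begin{equation}\label{eq:V}
V=\max\Bigl\{\sum_jG_j(a_j):\ 0\le a_j\le1,\
\sum_j\kappa_ja_j\le\alpha\Bigr\}.
\end{equation}
Let $a^*$ be a maximizer. To keep any one test from dominating $D$ we cap the
levels at
\begin{equation}\label{eq:cap}
x_j=\frac{\alpha\eps^3}{r_j^2},\qquad\text{where }
r_j=\frac{\kappa_j}{\Fb_j(\alpha)}\ge1\text{ and }0<\eps\le\tfrac14 .
\end{equation}
Let $N^*$ be the supremum of $N(\R)$ over all valid nonrandomized procedures.
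The following theorem is our main result.

\begin{theorem}\label{thm:main}
For every $m$ and all priors $Q_1,\ldots,Q_m$,
\begin{equation}\label{eq:main}
|N^*-V|\le C\pi^{1/12}(\pi+V)^{11/12}.
\end{equation}
The same bound holds with $N^*$ replaced by $N(\R)$ for the gated procedure
with cutoffs from \eqref{eq:kappa}, levels $(1-2\eps)\min(a_j^*,x_j)$ and
$\eps=\frac14\{\pi/(\pi+V)\}^{1/12}$.

For known means with $\sum_j\kappa_jI(\xi_j>0)>\alpha$, the optimal levels are
\begin{equation}\label{eq:weights}
a_j^*=\phib\biggl(\frac{\xi_j}{2}+\frac{c+\log\kappa_j}{\xi_j}\biggr)
I(\xi_j>0),\qquad
\kappa_j=\min_{0\le u<\alpha}\frac{\Phi(z_u-\xi_j)}{1-u/\alpha},
\end{equation}
where $c$ is determined by $\sum_j\kappa_ja_j^*=\alpha$. In the remaining case
$a_j^*=I(\xi_j>0)$.
\end{theorem}

Thus $N^*/V\to1$ whenever $V/\pi\to\infty$, that is, whenever the expected
number of discoveries is large compared with what one test can contribute.
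Since $\pi\le1$, it is enough that $V\to\infty$. Some condition of this kind is
needed: for a single test with known $\xi>0$ we have $N^*=G_1(\alpha)<V$.

Putting $\kappa_j=1$ in \eqref{eq:weights} gives back the classical weights.
The true $\kappa_j$ is below one for every $\xi_j>0$, because the likelihood
ratio is unbounded. It decays like $\exp\{-(\xi_j-z_\alpha)^2/2\}$, up to a
power of $\xi_j$, so strong signals use very little of the budget.

The hard part of the theorem is the upper bound. It rests on the fact that
every valid procedure nearly obeys the discounted budget. For a procedure $\R$,
let $A_j$ be the Lebesgue measure of the section
\begin{equation}\label{eq:section}
\{v\in[0,1]:\ j\in\R(P_1,\ldots,P_{j-1},v,P_{j+1},\ldots,P_m)\}.
\end{equation}
This is the level at which $\R$ tests hypothesis $j$, given the other
$p$-values.

\begin{lemma}\label{lem:budget}
For every valid nonrandomized procedure and $0<\eps\le\frac14$,
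\[
\sum_j\kappa_j\,\E\min(A_j,x_j)\le(1+3\eps)\alpha .
\]
\end{lemma}

The proof uses only that the $P_j$ are independent and continuously distributed
with $\Fb_j(\alpha)>0$. Normality is used to show that the caps cost little.

\begin{lemma}\label{lem:tail}
For every prior $Q_j$, every $a\in[0,1]$ and $0<\eps\le\frac14$,
\[
G_j(a)\le(1+\eps)G_j\bigl(\min(a,x_j)\bigr)
+C\pi_j\eps^{-11}\kappa_j\min(a,x_j).
\]
\end{lemma}

When each hypothesis is probably null, Theorem~\ref{thm:main} shows that there
is nothing to gain.

\begin{corollary}\label{cor:sparse}
If $\pi<1$, then $\NB\le V\le\NB/(1-\pi)$. Hence $N^*/\NB\to1$ whenever
$\pi\to0$ and $\NB/\pi\to\infty$.
\end{corollary}

In this regime no valid nonrandomized method, including step-down methods and
weights estimated from the $p$-values, improves on the best fixed weights by a
constant factor. This holds even if the expected number of discoveries stays
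bounded.

\section{Randomization and Independence}\label{sec4}

We now enlarge the class of procedures in two ways. Let $\Nr$ be the supremum
of $N(\R)$ over valid randomized procedures. Randomization is known to help
under arbitrary dependence (Xu and Ramdas, 2023). Let $\Ni$ be the supremum
over randomized procedures that satisfy \eqref{eq:valid} only when
$P_1,\ldots,P_m$ are independent. Both classes contain the rule that rejects
everything with probability $\alpha$. Both suprema are therefore at least
$\alpha M$, and an error of $o(M)$ is a vanishing relative error. Here and
below, $o(\cdot)$ terms refer to $M\to\infty$ and are uniform in $m$ and in the
priors.

At this precision the budget can be divided in proportion to the $\pi_j$. For
$0\le\beta<1$ put
\[
\mu_j=\frac{\pi_j}{M},\qquad
b_j(\beta)=\min\Bigl\{1,\frac{\mu_j}{\Fb_j(\beta)}\Bigr\},\qquad
b_j^*=\max_{0\le\beta<1}(1-\beta)\,b_j(\beta),
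\]
and
\[
W(\beta)=\sum_jG_j\bigl(b_j(\beta)\bigr),\qquad W^*=\sum_jG_j(b_j^*).
\]
Set $W(\beta)=M$ for $\beta\ge1$. The function $W$ is nondecreasing.

\begin{theorem}\label{thm:rand}
For arbitrary priors, $\displaystyle\Nr=\int_0^1W(\alpha/u)\,du+o(M)$.
\end{theorem}

\begin{theorem}\label{thm:ind}
For arbitrary priors, $\Ni=\alpha M+(1-\alpha)W^*+o(M)$.
\end{theorem}

The procedure behind Theorem~\ref{thm:rand} runs the gate at a random
confidence level. The procedure behind Theorem~\ref{thm:ind} counts the very
large $p$-values, in the spirit of Finner and Gontscharuk (2009) and Janson and
Su (2016). The upper bounds hide a random set of nulls among the alternatives.
This reverses the roles of signal and noise in the sparse detection problem of
Donoho and Jin (2004).

For known means all four quantities have closed forms. Let $\ave$ denote the
average over the $m_1$ indices with $\xi_j>0$.

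\begin{corollary}\label{cor:known}
Let the means be known and put $L=\sqrt{2\log m_1}$. As $m_1\to\infty$,
uniformly in $m$ and $\theta$,
\begin{align*}
\NB/m_1&=\ave\Phi(\xi_j-L)+o(1),\\
N^*/m_1&=\ave\Phi(2\xi_j-\sqrt2L-z_\alpha)+o(1),\\
\Nr/m_1&=\alpha+\int_\alpha^1\ave\Phi(2\xi_j-\sqrt2L-z_{\alpha/u})\,du+o(1),\\
\Ni/m_1&=\alpha+(1-\alpha)\ave\Phi(2\xi_j-L)+o(1).
\end{align*}
The last formula remains true if error control is required only for independent
normal statistics whose mean vector is $\theta$ with some coordinates replaced
by zero.
\end{corollary}

Apart from the term $\alpha$, the best power at $\theta$ under independence is
the Bonferroni oracle power at $2\theta$. With equal means, the last statement
of the corollary gives the large-$m$ value of the normal means problem of
Rosset et al.\ (2022) when all hypotheses are false. That problem involves
finitely many nonatomic laws, so randomization does not change its value
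(Dvoretzky, Wald and Wolfowitz, 1951).

\section{Estimated Levels}\label{sec5}

The procedures above depend on the priors, although their validity does not.
If the tests are exchangeable, the prior need not be known. Fix
$0<\beta<\gamma<\alpha$ and let
\begin{equation}\label{eq:free}
\widehat m_0=\frac{\#\{j:P_j>\beta\}}{1-\beta/\gamma},\qquad
\R=\Bigl\{j:\ P_j\le\frac{\alpha-\gamma}{\max(1,\widehat m_0)}\Bigr\}.
\end{equation}
This divides $\alpha$ between a confidence bound and a test, as in Berger and
Boos (1994). Write $N^*(\beta)$ for the value of $N^*$ at level $\beta$.

\begin{theorem}\label{thm:free}
The procedure \eqref{eq:free} is valid at level $\alpha$. If
$Q_1=\cdots=Q_m$, then $N(\R)\ge N^*(\beta)-o(M)$.
\end{theorem}

Knowing the common prior is therefore worth no more, in limiting average power,
than an arbitrarily small change of level.

\section{Example}\label{sec6}

Let $\alpha=0.05$. For known means $\xi=2,3,4,5$, the factor $\kappa$ is about
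$0.78$, $0.29$, $0.041$ and $0.0023$.

Suppose that there are $10^4$ alternatives, each with mean $4$. The Bonferroni
oracle tests each at level $5\times10^{-6}$ and has power $0.34$. Now apply
\eqref{eq:gate} to the same tests with $u_j=0.025$ and $a_j=10^{-4}$. The rule
rejects every $p$-value below $10^{-4}$, provided that at most $250$ of the
$10^4$ $p$-values exceed $0.025$. That count has mean $207$ and standard
deviation $14$, so the gate is almost always open, and the power is $0.61$.
Both rules control familywise error at $0.05$ under any dependence.

\section{Discussion}\label{sec7}

Under arbitrary dependence, weighting is asymptotically the right way to use
prior information, once the budget is discounted by $\kappa_j$. The discount is
negligible for sparse priors. It is large for families in which most tests
carry a signal, as in a replication study.

The gated procedure is monotone, so it loses no power if the true means exceed
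the assumed ones. If the means are overstated, however, the gate may close, and
the procedure does not dominate Bonferroni at every $\theta$. One can guard
against this by running it at level $\alpha-\eta$ and adding the rejections of
a weighted Bonferroni procedure at level $\eta$.

Our results are first-order statements. They do not identify the exact optimum
for a small number of tests. We do not claim that the exponent $11/12$ is best
possible, and the convergence in Sections~\ref{sec4} and~\ref{sec5} may be
slow. Finally, error is controlled under any dependence in
Theorems~\ref{thm:main} and~\ref{thm:rand}, but power is evaluated for
independent statistics. The envelope for correlated alternatives remains open.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
Put $c_j=a_j/(1-u_j/\beta)$, so that $c_j-a_j=c_ju_j/\beta$. The event in the
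lemma implies
\[
\sum_{j\in\Hn}c_jI(P_j\le u_j)>\sum_{j\in\Hn}(c_j-a_j)
=\frac1\beta\sum_{j\in\Hn}c_ju_j .
\]
The left side has mean at most $\sum_{j\in\Hn}c_ju_j$. Apply Markov's
inequality. (If this sum is zero, the event has probability zero.)
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
If $\sum_{j\in\Hn}a_j\le\alpha$, use the union bound. Otherwise any rejection
requires $D\le\alpha<\sum_{j\in\Hn}a_j$. By Lemma~\ref{lem:conf} this has
probability at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Put $e_j=\eps/r_j$, so that $x_j=\alpha\eps e_j^2$. Put $B_j=\min(A_j,x_j)$ and
$k_j=\kappa_j/(1+2\eps)$. Choose $t_j\in(0,1)$ with $\Fb_j(t_j)=k_j$, and let
$\nu_j$ be the law of $P_j$ given $P_j>t_j$. For $t_j\le u\le\alpha$,
\[
\nu_j(u,1]=(1+2\eps)\frac{\Fb_j(u)}{\kappa_j}\ge1-\frac u\alpha+2e_j ,
\]
by \eqref{eq:kappa} and $\Fb_j(u)\ge\Fb_j(\alpha)$. Since $x_j<\alpha e_j$,
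this gives $\alpha(\nu_j[0,u]+e_j)+x_j<u$. By continuity and compactness there
is $\alpha_0\in(\alpha,1)$ such that, for all $j$,
\begin{equation}\label{eq:slack}
\alpha'(\nu_j[0,u]+e_j)+x_j\le u\qquad
\text{whenever }\alpha<\alpha'\le\alpha_0\text{ and }t_j\le u\le\alpha'.
\end{equation}
(If $t_j>\alpha$, take $\alpha_0<t_j$.)

Let $S=\{j:P_j>t_j\}$ and $Y=\sum_{j\in S}B_j$. Since $B_j$ does not depend on
$P_j$, we have $\E Y=\sum_jk_j\E B_j$. Fix a value of $S$. The conditional law
$\nu$ of $P$ is a product measure, with factor $\nu_j$ for $j\in S$. Let $y>0$
be such that $q=\nu(Y>\alpha+y)>0$. Let $\tilde\nu$ be $\nu$ conditioned on
$Y>\alpha+y$, with marginals $\tilde\nu_j$. Let $\Delta$ be the set of $j\in S$
for which the total variation distance between $\tilde\nu_j$ and $\nu_j$
exceeds $e_j$. By Pinsker's inequality, and the superadditivity of relative
entropy with respect to a product measure,
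\[
2\sum_{j\in\Delta}e_j^2\le\sum_{j\in S}\mathrm{KL}(\tilde\nu_j\|\nu_j)
\le\mathrm{KL}(\tilde\nu\|\nu)=\log(1/q).
\]
Hence
\begin{equation}\label{eq:Delta}
\sum_{j\in\Delta}x_j\le\frac{\alpha\eps}{2}\log(1/q).
\end{equation}

We claim that $\sum_{j\in\Delta}x_j\ge y$. Suppose not, and put
$\Hn=S\setminus\Delta$. Then there is $\alpha'\in(\alpha,\alpha_0]$ such that
$Y'=\sum_{j\in\Hn}B_j\ge\alpha'$ almost surely under $\tilde\nu$. Construct a
random vector $P'$ as follows. With probability $1-\alpha'$ set
$P'=(1,\ldots,1)$. With probability $\alpha'$, draw $P$ from $\tilde\nu$,
select an index $J\in\Hn$ with probabilities $B_j/Y'$, and replace $P_J$ by a
uniform draw from the section \eqref{eq:section} for $J$. That section has
measure $A_J\ge B_J>0$. In the second case $J\in\R(P')$. So $\R(P')$ meets
$\Hn$ with probability at least $\alpha'>\alpha$.

It remains to check that $P_j'$ is superuniform for $j\in\Hn$. The event that
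$j$ is selected has probability $\alpha'\E_{\tilde\nu}(B_j/Y')\le x_j$. On this
event $P_j'$ has a subprobability density, which is at most
$\alpha'\E_{\tilde\nu}\{B_j/(Y'A_j)\}\le1$, where $0/0=0$. Therefore, for
$u<1$,
\[
\Pb(P_j'\le u)\le\min(u,x_j)+\alpha'\tilde\nu_j[0,u].
\]
For $u\le t_j$ the last term vanishes. For $t_j<u\le\alpha'$ the right side is
at most $u$, by \eqref{eq:slack} and $j\notin\Delta$. For $\alpha'<u<1$ we have
$\Pb(P_j'\le u)\le\alpha'<u$ by construction. Thus $P_j'$ is superuniform. This
contradicts the validity of $\R$ and proves the claim.

The claim and \eqref{eq:Delta} give
$\nu(Y>\alpha+y)\le\exp\{-2y/(\alpha\eps)\}$ for every $y>0$. Integrating,
$\E(Y\mid S)\le\alpha(1+\eps/2)$. Finally, $(1+2\eps)(1+\eps/2)\le1+3\eps$.
\end{proof}

We use the following standard property of normal mixtures twice.

\begin{lemma}\label{lem:lip}
Let $H(z)=\E\Phi(z-\xi)$, where $\xi$ has any law. Then
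$H(z+h)\le\Phi\{\Phi^{-1}(H(z))+h\}$ for all $z$ and all $h\ge0$.
\end{lemma}

\begin{proof}
The function $\psi=\phi\circ\Phi^{-1}$ is concave, since $\psi''=-1/\psi$. By
Jensen's inequality, $H'(z)=\E\psi(\Phi(z-\xi))\le\psi(H(z))$. That is,
$(\Phi^{-1}\circ H)'\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Drop the index $j$ from $\Fb$, $G$, $\kappa$, $r$ and $x$. The statement is
trivial for $a\le x$, so it suffices to prove
\begin{equation}\label{eq:tail}
\pi_j-G(x)\le\eps G(x)+C\pi_j\eps^{-11}\kappa x .
\end{equation}
Define $\zeta$ by $\Fb(\alpha)=\Phi(-\zeta)$. By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:shift}
\Fb(u)\le\Phi(-\zeta+z_u-z_\alpha)\qquad\text{for }u\le\alpha .
\end{equation}
Choose $u$ with $z_u=z_\alpha+h$, where $h=1/(1+\zeta_+)$. Since
$\phi/\Phi\le1+\zeta_+$ on $[-\zeta,\infty)$, we get
$\Fb(u)\le e\,\Fb(\alpha)$. Also $1-u/\alpha\ge h/C$. Hence
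\begin{equation}\label{eq:r}
r\le C(1+\zeta_+).
\end{equation}
Put $\omega=\sqrt{2\log(1/\eps)}$, and let $C_1$ be a large constant depending
on $\alpha$.

Suppose first that $\zeta\ge2.8\,\omega+C_1$. By \eqref{eq:r},
\[
z_x\le\sqrt{2\log(1/x)}=\sqrt{3\omega^2+2\log(1/\alpha)+4\log r}
\le\sqrt3\,\omega+\zeta/100+C .
\]
Since $0.99\times2.8>1+\sqrt3$, inequality \eqref{eq:shift} gives
$\Fb(x)\le\Phi(-\omega-0.99\,C_1+C)$. This is at most $(1-\alpha)\eps/2$ when
$C_1$ is large enough. Now $\Pb(P_j\le x,\ \xi_j\le0)\le x\le\alpha$, so
$G(x)\ge1-\Fb(x)-\alpha\ge(1-\alpha)/2$. Therefore
$\pi_j-G(x)\le\Fb(x)\le\eps G(x)$.

Suppose next that $\zeta<2.8\,\omega+C_1$. Since $2.8^2<8$, the usual normal
tail bound and \eqref{eq:r} give
\[
\kappa x=\alpha\eps^3\,\frac{\Fb(\alpha)}{r}
\ge\eps^3\,\frac{\phib(2.8\,\omega+C_1)}{C(1+\omega)}
\ge\frac{\eps^3e^{-4\omega^2}}{C}=\frac{\eps^{11}}{C}.
\]
So the last term in \eqref{eq:tail} is at least $\pi_j$ for a suitable
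constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\R$ be valid and nonrandomized. Given the other $p$-values, the
probability that $j$ is a true discovery is the integral of $g_j$ over the
section \eqref{eq:section}. This is at most $G_j(A_j)$, because $g_j$ is
nonincreasing. Put $B_j=\min(A_j,x_j)$. By Lemma~\ref{lem:tail} and Jensen's
inequality,
\[
N(\R)\le(1+\eps)\sum_jG_j(\E B_j)+C\pi\eps^{-11}\sum_j\kappa_j\E B_j .
\]
By Lemma~\ref{lem:budget}, the levels $\E B_j/(1+3\eps)$ are feasible in
\eqref{eq:V}. Since $G_j$ is concave and $G_j(0)=0$, we obtain
\begin{equation}\label{eq:upper}
N^*\le(1+\eps)(1+3\eps)V+C\pi\eps^{-11}.
\end{equation}

Now take the gated procedure with $a_j=(1-2\eps)\min(a_j^*,x_j)$. It is valid
by Lemma~\ref{lem:gate}. Since $1-u_j/\alpha=\Fb_j(u_j)/\kappa_j\ge1/r_j$, each
summand of $D$ lies between $0$ and $r_jx_j\le\alpha\eps^3$. Let $D_{-j}$ be
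$D$ without its $j$th summand. Its mean is at most $(1-2\eps)\alpha$ and its
variance is at most $\alpha^2\eps^3$. By Chebyshev's inequality, the event
$D_{-j}\le(1-\eps)\alpha$ has probability at least $1-\eps$. This event is
independent of $(\xi_j,P_j)$ and implies $D\le\alpha$. Using concavity and then
Lemma~\ref{lem:tail},
\begin{equation}\label{eq:lower}
N(\R)\ge(1-\eps)(1-2\eps)\sum_jG_j\bigl(\min(a_j^*,x_j)\bigr)
\ge(1-4\eps)V-C\pi\eps^{-11}.
\end{equation}
With the stated $\eps$, both $\eps V$ and $\pi\eps^{-11}$ are at most
$C\pi^{1/12}(\pi+V)^{11/12}$. So \eqref{eq:upper} and \eqref{eq:lower} prove
the first two assertions.

For a known mean $\xi_j>0$, the concave function $G_j(a)-e^c\kappa_ja$ is
maximized where $\xi_jz_a-\xi_j^2/2=c+\log\kappa_j$. This gives
\eqref{eq:weights}. As $c$ runs over the real line, $\sum_j\kappa_ja_j^*$
decreases continuously from $\sum_j\kappa_jI(\xi_j>0)$ to $0$. The value of $c$
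at which it equals $\alpha$ yields a maximizer of \eqref{eq:V}. If
$\sum_j\kappa_jI(\xi_j>0)\le\alpha$, then $a_j=I(\xi_j>0)$ is feasible and
hence optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
We have $\Fb_j(u)\ge(1-\pi_j)(1-u)$, so $1-\pi\le\kappa_j\le1$. Thus
$(1-\pi)a^*$ is a feasible vector of Bonferroni levels, and concavity gives
$\NB\ge(1-\pi)V$. Clearly $\NB\le V$. Now apply \eqref{eq:main}.
\end{proof}

The remaining proofs need some preparation. Since $m_1$ has variance at most
$M$, we have $\E(m_1-M)_+\le\sqrt M$. So if $X$ is the number of true
discoveries of any procedure, then
\begin{equation}\label{eq:trunc}
\E X\le\E\min(X,M)+\sqrt M .
\end{equation}
For the same reason, a procedure that rejects all $P_j\le a_j$ on an event of
probability at least $1-\eta$ satisfies
\begin{equation}\label{eq:account}
N(\R)\ge\sum_jG_j(a_j)-\eta M-\sqrt M .
\end{equation}
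The next lemma shows that constant factors in the levels do not affect the
limiting average power.

\begin{lemma}\label{lem:flat}
Fix $K\ge1$ and $\beta,\beta'\in[0,1)$.
\begin{enumerate}
\item[(i)] If $a_j=b_j(\beta)$ for all $j$, or $a_j=b_j^*$ for all $j$, then
$\sum_j\{G_j(Ka_j)-G_j(a_j/K)\}=o(M)$.
\item[(ii)] If $\Fb_j(\beta)\le k_j\le K\Fb_j(\beta')$ for all $j$, then the
maximum of $\sum_jG_j(a_j)$ over $a_j\in[0,1]$ with $\sum_jk_ja_j\le\alpha$
lies between $W(\beta')-o(M)$ and $W(\beta)+o(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $0<\tau<\min\{1-\beta,1/(2K)\}$, and consider $j$ with $\pi_j>0$. Given
$\xi_j>0$, the density of $T_j$ is at most one. So if $a_j\le\tau$, the $j$th
term is at most $\pi_j\sup_{a\le\tau}(z_{a/K}-z_{Ka})$. This supremum tends to
zero as $\tau\to0$.

If $a_j>\tau$, then in either case $b_j(\beta'')>\tau$ for some
$\beta''\le1-\tau$. Hence $\Fb_j(1-\tau)\le\mu_j/\tau$, and so
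$\Pb(T_j<-z_\tau\mid\xi_j>0)\le1/(M\tau)$. By Lemma~\ref{lem:lip}, the $j$th
term is at most
\[
\pi_j\,\Pb(T_j<z_{\tau/K}\mid\xi_j>0)
\le\pi_j\,\Phi\bigl\{\Phi^{-1}(1/(M\tau))+z_\tau+z_{\tau/K}\bigr\}.
\]
Sum over $j$, let $M\to\infty$, and then let $\tau\to0$.

(ii) The levels $\alpha b_j(\beta')/K$ are feasible, so (i) gives the lower
bound. Let $a$ be feasible and let $K'\ge1$. If $a_j>K'b_j(\beta)$, then
$b_j(\beta)<1$ and $k_ja_j>K'\mu_j$. Such indices have
$\sum\pi_j\le\alpha M/K'$. By (i), the other indices contribute at most
$W(\beta)+o(M)$. Let $K'\to\infty$.
\end{proof}

In the upper bounds below, $\ell_j(P_j)$ is a lower bound on the posterior
probability that test $j$ is a hidden null.

\begin{lemma}\label{lem:hidden}
Let $0<\eta\le\frac13$ and $M\ge\eta^{-3}$. Let $\lambda_j\ge0$ and
$y_j\in[0,1]$ satisfy $g_j(u)\le\eta^3M\lambda_j$ for $y_j<u<1$, and put
$\ell_j=\lambda_j/(\lambda_j+f_j)$. Suppose that a randomized procedure
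satisfies
\begin{equation}\label{eq:posterior}
\E\Bigl[1-\exp\Bigl\{-\sum_{j\in\R}\ell_j(P_j)\Bigr\}\Bigr]\le q .
\end{equation}
Then its number $X$ of true discoveries satisfies
$\Pb\{X>\sum_jG_j(y_j)+2\eta M\}\le q+5\eta$.
\end{lemma}

\begin{proof}
We may assume $q\le1$. Let $\Omega$ be the event
$\sum_{j\in\R}\ell_j(P_j)\le\log(1/\eta)$. By \eqref{eq:posterior},
$\Pb(\Omega^c)\le q/(1-\eta)\le q+2\eta$. We have $X\le X_1+X_2$, where
$X_1=\#\{j:\xi_j>0,\ P_j\le y_j\}$ and $X_2$ counts the true discoveries with
$P_j>y_j$. The variable $X_1$ has mean $\sum_jG_j(y_j)$ and variance at most
$M$. So it exceeds its mean by $\eta M$ with probability at most $\eta$.

Given the $p$-values and the randomization, $\xi_j>0$ has probability
$g_j/f_j$, evaluated at $P_j$. On $(y_j,1)$,
\[
g_j/f_j\le\min(1,\eta^3M\lambda_j/f_j)\le2\eta^3M\ell_j .
\]
Hence $\E\{X_2I(\Omega)\}\le2\eta^3M\log(1/\eta)$. By Markov's inequality,
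$\Pb(X_2>\eta M,\ \Omega)\le2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
\emph{Upper bound.} Fix $\beta\in(\alpha,1)$ and $0<\eta\le\frac13$. Put
$\lambda_j=\Fb_j(\beta)$ and $y_j=\min\{1,\eta^{-3}b_j(\beta)\}$. Since
$g_j(u)\le\pi_j/u$, these satisfy the first condition of
Lemma~\ref{lem:hidden}.

Let $n_j=\min(f_j,\lambda_j)$ on $[0,\beta]$ and $n_j=f_j$ on $(\beta,1]$.
Given $P$, mark each $j$ independently with probability
$n_j(P_j)/f_j(P_j)\ge\ell_j(P_j)$, and let $S$ be the marked set. Given $S$, a
marked $P_j$ has density $n_j/\int n_j$. This is at most one on $[0,\beta]$,
because $\int n_j\ge\lambda_j$. Mix the conditional law of $P$ given $S$, with
weight $\beta$, and the point mass at $(1,\ldots,1)$, with weight $1-\beta$.
Under this mixture every coordinate in $S$ is superuniform. So a valid
procedure has $\Pb(\R\cap S\ne\emptyset\mid S)\le\alpha/\beta$. Averaging over
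$S$, and then conditioning on $P$ and the randomization instead, gives
\eqref{eq:posterior} with $q=\alpha/\beta$.

Apply Lemmas~\ref{lem:hidden} and~\ref{lem:flat}(i) with $\eta$ small. For any
fixed $n$ and all large $M$, we get
\[
\Pb\bigl\{\min(X,M)>W(\alpha n/i)+M/n\bigr\}\le(i+1)/n,\qquad i=1,\ldots,n-1 .
\]
(For $i/n\le\alpha$ this is trivial.) These are bounds on the quantiles of
$\min(X,M)$. Since $W(\alpha/u)$ is nonincreasing in $u$, they give
$\E\min(X,M)\le\int_0^1W(\alpha/u)\,du+3M/n$. Use \eqref{eq:trunc} and let
$n\to\infty$.

\emph{Lower bound.} Fix $n$, $\eta\in(0,\alpha)$ and a large $K$. Put
$\beta_i=\alpha+i(1-\alpha)/n$ for $0\le i\le n$. For $1\le i<n$ let
\[
a_{ij}=\frac{b_j(\beta_{i-1})}{K},\qquad
D_i=\sum_j\frac{a_{ij}I(P_j>\beta_{i-1})}{1-\beta_{i-1}/\beta_i}.
\]
Draw $Z\in\{0,\ldots,n\}$, independently of $P$, with
$\Pb(Z\ge i)=(\alpha-\eta)/\beta_i$ for $1\le i\le n$. If $Z=0$ or some
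$D_i>\eta$, reject nothing. Otherwise reject $\{j:P_j\le a_{Zj}\}$ if $Z<n$,
and reject everything if $Z=n$.

To check validity, let $k$ be the first $i\in\{1,\ldots,n-1\}$ with
$\sum_{j\in\Hn}a_{ij}>\eta$, and let $k=n$ if there is none. By the union
bound, an error with $Z<k$ has probability at most $\eta$. If $k<n$, an error
with $Z\ge k$ requires $D_k\le\eta$, which has probability at most $\beta_k$ by
Lemma~\ref{lem:conf}. So an error with $Z\ge k$ has probability at most
$\beta_k\Pb(Z\ge k)=\alpha-\eta$. The same bound holds for $k=n$.

Next, $\E D_i\le n/\{K(1-\alpha)\}$. For large $K$, all the $D_i$ are therefore
at most $\eta$ with probability at least $1-\eta$. By \eqref{eq:account} and
Lemma~\ref{lem:flat}(i),
\[
N(\R)\ge(\alpha-\eta)\Bigl\{M+\sum_{i=1}^{n-1}
\Bigl(\frac1{\beta_i}-\frac1{\beta_{i+1}}\Bigr)W(\beta_{i-1})\Bigr\}
-\eta M-o(M).
\]
As $W$ is monotone with values in $[0,M]$, the sum is within $CM/n$ of
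$\int_\alpha^1W(\beta)\beta^{-2}d\beta$. Finally,
$\alpha M+\alpha\int_\alpha^1W(\beta)\beta^{-2}d\beta=\int_0^1W(\alpha/u)\,du$.
Let $\eta\to0$ and $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
\emph{Upper bound.} Fix $0<\eta\le\frac13$ and put
$y_j=\min(1,\eta^{-4}b_j^*)$. Put $\lambda_j=\eta\mu_j/b_j^*$ if $0<y_j<1$, and
$\lambda_j=0$ otherwise. Since $g_j(u)\le\pi_j/u$, the first condition of
Lemma~\ref{lem:hidden} holds.

Consider $j$ with $\lambda_j>0$. Then $\mu_j=b_j(0)\le b_j^*<\eta^4$, so
$\lambda_j\le\eta$. The definition of $b_j^*$ gives
\begin{equation}\label{eq:top}
\Fb_j(1-v)\ge v\mu_j/b_j^*\ge3\lambda_jv\qquad\text{for }b_j^*<v\le1 .
\end{equation}
Choose $t_j$ with $\Fb_j(t_j)=\lambda_j$. Let $n_j$ be the measure with density
$\min(f_j,\lambda_j)$ on $[0,t_j]$, density $f_j$ on $(t_j,1)$, and an atom of
mass $3\lambda_jb_j^*$ at $1$. Its total mass $k_j$ lies in
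$[\lambda_j,3\lambda_j]$. For $u\le t_j$ we have
$n_j[0,u]\le\lambda_ju\le k_ju$. For $u=1-v\in(t_j,1)$ we have
$n_j(u,1]\ge3\lambda_jv\ge k_jv$; this follows from the atom if $v\le b_j^*$
and from \eqref{eq:top} otherwise. So $n_j/k_j$ is superuniform.

Add the same atom to the law of $P_j$ and renormalize. Doing this for every $j$
with $\lambda_j>0$ changes the joint law by at most
$\sum_j3\lambda_jb_j^*\le3\eta$ in total variation. Under the new law, mark
each such $j$ independently, with probability one if $P_j=1$ and with
probability $(dn_j/du)/f_j\ge\ell_j$ otherwise. Given the marked set $S$, the
coordinates are independent, and the marked ones have the superuniform laws
$n_j/k_j$. Hence $\Pb(\R\cap S\ne\emptyset)\le\alpha$ under the new law. As in
the previous proof, \eqref{eq:posterior} follows under the original law, now
with $q=\alpha+3\eta$.

By Lemmas~\ref{lem:hidden} and~\ref{lem:flat}(i),
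$\Pb(X>W^*+3\eta M)\le\alpha+8\eta$ for large $M$. With \eqref{eq:trunc} this
gives
\[
\E X\le W^*+3\eta M+(\alpha+8\eta)(M-W^*)+\sqrt M .
\]
Let $\eta\to0$.

\emph{Lower bound.} Fix $\eta\in(0,\alpha)$ and $K=2e^{1/\eta}/\eta$. Let
$\beta_j$ attain the maximum that defines $b_j^*$, and put
\[
D=\sum_jb_j(\beta_j)I(P_j>\beta_j).
\]
With probability $\alpha-\eta$ reject everything. Otherwise reject
$\{j:P_j\le b_j^*/K\}$ if $D\le1/\eta$, and reject nothing if $D>1/\eta$.

Suppose that the $P_j$ are independent and that those in $\Hn$ are
superuniform. Put $\sigma=\sum_{j\in\Hn}b_j^*$, and let $D_{-j}$ be $D$ without
its $j$th summand. Since $1-e^{-b}\ge b/2$ on $[0,1]$, each $i\in\Hn$
contributes a factor of at most $e^{-b_i^*/2}$ to $\E e^{-D}$. So
$\E e^{-D_{-j}}\le e^{-(\sigma-1)/2}$. The second branch of the rule therefore
errs with probability at most
\[
\sum_{j\in\Hn}\frac{b_j^*}{K}\,\Pb(D_{-j}\le1/\eta)
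\le\frac{e^{1/\eta}}{K}\,\sigma e^{-(\sigma-1)/2}
\le\frac{2e^{1/\eta}}{K}=\eta ,
\]
and \eqref{eq:valid} holds. In the power model $\E D\le\sum_j\mu_j=1$, so
$\Pb(D>1/\eta)\le\eta$. By \eqref{eq:account} and Lemma~\ref{lem:flat}(i),
$N(\R)\ge(\alpha-\eta)M+(1-\alpha)W^*-\eta M-o(M)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:known}]
Here $M=m_1$, and $\mu_j=1/m_1$ when $\xi_j>0$. Recall that
$z_{1/m_1}=L+o(1)$. Lemma~\ref{lem:flat}(ii) with $k_j=1$ and
$\beta=\beta'=0$ gives $\NB=W(0)+o(M)$. This is the first formula.

Fix $\beta\in(0,1)$. A test with mean $\xi$ has
$b=b(\beta)=\min[1,1/\{m_1\Phi(z_\beta-\xi)\}]$. Let $\xi=L/\sqrt2+y$ with $y$
fixed. Normal tail estimates give
\[
z_b^2=L^2-(\xi-z_\beta)^2+O(\log L)
=\frac{L^2}{2}-\sqrt2L(y-z_\beta)+O(\log L).
\]
So $z_b=L/\sqrt2-(y-z_\beta)+o(1)$, and the power $\Phi(\xi-z_b)$ tends to
$\Phi(2y-z_\beta)$. The power is nondecreasing in $y$ and the limit is a
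continuous distribution function, so the convergence is uniform in $y$. Thus
\begin{equation}\label{eq:W}
W(\beta)/m_1=\ave\Phi(2\xi_j-\sqrt2L-z_\beta)+o(1).
\end{equation}
For any $\beta'<\alpha$ we have
$\Fb_j(\alpha)\le\kappa_j\le\Fb_j(\beta')/(1-\beta'/\alpha)$. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:flat}(ii),
\begin{equation}\label{eq:sandwich}
W(\beta')-o(M)\le N^*\le W(\alpha)+o(M).
\end{equation}
(These bounds hold for any priors, since $V\le M$.) Insert \eqref{eq:W} and let
$\beta'\uparrow\alpha$ to get the second formula. The third follows from
\eqref{eq:W}, Theorem~\ref{thm:rand} and dominated convergence.

The function $v\mapsto\Fb_j(1-v)=\Phi(-z_v-\xi_j)$ is convex and vanishes at
zero. So $v/\Fb_j(1-v)$ is nonincreasing, and $b_j^*$ is the solution $v$ of
$\Fb_j(1-v)=1/m_1$. Hence $G_j(b_j^*)=\Phi(2\xi_j-z_{1/m_1})$, and
Theorem~\ref{thm:ind} gives the fourth formula.

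For the last statement only the upper bound needs proof. Fix
$0<\eta\le\frac13$. Replace each positive $\xi_j$ by zero, independently, with
probability $\lambda_j=\eta e^{-\xi_j^2/2}/\sqrt{m_1}$. For the other indices
put $\lambda_j=y_j=0$. The $\chi^2$ divergence of the resulting mixture from
the original law is
\[
\prod_j\{1+\lambda_j^2(e^{\xi_j^2}-1)\}-1\le e^{\eta^2}-1 ,
\]
so their total variation distance is at most $\eta$. Under the mixture the
familywise error is at most $\alpha$. Given $P$, the replacements are
independent and have probabilities at least $\ell_j(P_j)$. Hence
\eqref{eq:posterior} holds with $q=\alpha+\eta$.

Put $L'=\sqrt{L^2+16\log\eta}=L+o(1)$, and put $y_j=\phib(L'-\xi_j)$ when
$\xi_j>0$. For $u>y_j$ we have $\xi_jz_u\le\xi_j(L'-\xi_j)\le L'^2/4$.
Therefore
\[
\frac{g_j(u)}{\lambda_j}=\frac{\sqrt{m_1}}{\eta}\,e^{\xi_jz_u}\le\eta^3m_1 .
\]
Lemma~\ref{lem:hidden} applies with $G_j(y_j)=\Phi(2\xi_j-L')$, and we conclude
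as in the proof of Theorem~\ref{thm:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Lemma~\ref{lem:conf}, $\widehat m_0\ge|\Hn|$ with probability at least
$1-\gamma$. On that event an error requires $P_j\le(\alpha-\gamma)/|\Hn|$ for
some $j\in\Hn$, which has probability at most $\alpha-\gamma$. So the procedure
is valid.

With identical priors, $b_j(\beta)=\min[1,1/\{m\Fb_1(\beta)\}]$. Fix
$\eta\in(0,1)$ and put $K=1/\{\eta(1-\beta/\gamma)\}$. By Markov's inequality,
$\widehat m_0\le Km\Fb_1(\beta)$ with probability at least $1-\eta$. On that
event the threshold in \eqref{eq:free} is at least
$(\alpha-\gamma)b_j(\beta)/K$. By \eqref{eq:account} and
Lemma~\ref{lem:flat}(i), $N(\R)\ge W(\beta)-\eta M-o(M)$. Let $\eta\to0$ and
apply the upper bound in \eqref{eq:sandwich} at level $\beta$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}

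\item \textsc{Berger, R. L.} and \textsc{Boos, D. D.} (1994). P values
maximized over a confidence set for the nuisance parameter. \textit{J. Amer.
Statist. Assoc.} \textbf{89} 1012--1016.

\item \textsc{Dobriban, E., Fortney, K., Kim, S. K.} and \textsc{Owen, A. B.}
(2015). Optimal multiple testing under a Gaussian prior on the effect sizes.
\textit{Biometrika} \textbf{102} 753--766.

\item \textsc{Donoho, D.} and \textsc{Jin, J.} (2004). Higher criticism for
detecting sparse heterogeneous mixtures. \textit{Ann. Statist.} \textbf{32}
962--994.

\item \textsc{Dubey, P.} and \textsc{Huo, X.} (2026a). Optimal multiple testing
under family-wise error control: Elementary symmetric polynomials and a
scalable algorithm. arXiv:2604.10986.

\item \textsc{Dubey, P.} and \textsc{Huo, X.} (2026b). BOOST: Power-optimal
strong-FWER testing for block-structured multiplicity. arXiv:2605.27664.

\item \textsc{Dvoretzky, A., Wald, A.} and \textsc{Wolfowitz, J.} (1951).
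Elimination of randomization in certain statistical decision procedures and
zero-sum two-person games. \textit{Ann. Math. Statist.} \textbf{22} 1--21.

\item \textsc{Finner, H.} and \textsc{Gontscharuk, V.} (2009). Controlling the
familywise error rate with plug-in estimator for the proportion of true null
hypotheses. \textit{J. R. Stat. Soc. Ser. B} \textbf{71} 1031--1048.

\item \textsc{Goeman, J. J., Meijer, R. J., Krebs, T. J. P.} and
\textsc{Solari, A.} (2019). Simultaneous control of all false discovery
proportions in large-scale multiple hypothesis testing. \textit{Biometrika}
\textbf{106} 841--856.

\item \textsc{Gordon, A. Y.} (2011). A new optimality property of the Holm
step-down procedure. \textit{Stat. Methodol.} \textbf{8} 129--135.

\item \textsc{Hommel, G.} (1986). Multiple test procedures for arbitrary
dependence structures. \textit{Metrika} \textbf{33} 321--336.

\item \textsc{Hommel, G.} (1988). A stagewise rejective multiple test procedure
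based on a modified Bonferroni test. \textit{Biometrika} \textbf{75} 383--386.

\item \textsc{Janson, L.} and \textsc{Su, W.} (2016). Familywise error rate
control via knockoffs. \textit{Electron. J. Stat.} \textbf{10} 960--975.

\item \textsc{Lehmann, E. L., Romano, J. P.} and \textsc{Shaffer, J. P.}
(2005). On optimality of stepdown and stepup multiple test procedures.
\textit{Ann. Statist.} \textbf{33} 1084--1108.

\item \textsc{Li, B.} and \textsc{Guo, W.} (2026). Weighted Holm procedures:
Theory, properties, and recommendations. arXiv:2604.20016.

\item \textsc{Pe\~na, E. A., Habiger, J. D.} and \textsc{Wu, W.} (2011).
Power-enhanced multiple decision functions controlling family-wise error and
false discovery rates. \textit{Ann. Statist.} \textbf{39} 556--583.

\item \textsc{Roeder, K.} and \textsc{Wasserman, L.} (2009). Genome-wide
significance levels and weighted hypothesis testing. \textit{Statist. Sci.}
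\textbf{24} 398--413.

\item \textsc{Rosset, S., Heller, R., Painsky, A.} and \textsc{Aharoni, E.}
(2022). Optimal and maximin procedures for multiple testing problems.
\textit{J. R. Stat. Soc. Ser. B} \textbf{84} 1105--1128.

\item \textsc{Rubin, D., Dudoit, S.} and \textsc{van der Laan, M.} (2006). A
method to increase the power of multiple testing procedures through sample
splitting. \textit{Stat. Appl. Genet. Mol. Biol.} \textbf{5}, Art.\ 19.

\item \textsc{R\"uger, B.} (1978). Das maximale Signifikanzniveau des Tests
``Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung f\"uhren.''
\textit{Metrika} \textbf{25} 171--178.

\item \textsc{Spj{\o}tvoll, E.} (1972). On the optimality of some multiple
comparison procedures. \textit{Ann. Math. Statist.} \textbf{43} 398--411.

\item \textsc{Storey, J. D.} (2002). A direct approach to false discovery
rates. \textit{J. R. Stat. Soc. Ser. B} \textbf{64} 479--498.

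\item \textsc{Vovk, V., Wang, B.} and \textsc{Wang, R.} (2022). Admissible ways
of merging $p$-values under arbitrary dependence. \textit{Ann. Statist.}
\textbf{50} 351--375.

\item \textsc{Westfall, P. H., Krishen, A.} and \textsc{Young, S. S.} (1998).
Using prior information to allocate significance levels for multiple endpoints.
\textit{Stat. Med.} \textbf{17} 2107--2119.

\item \textsc{Xu, Z.} and \textsc{Ramdas, A.} (2023). More powerful multiple
testing under dependence via randomization. arXiv:2305.11126.

\end{list}

\end{document}
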